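# A Proof of the Linear Stability of Localized 3-D Spots for the Gierer-Meinhardt Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three dimensions, the profile of a localized spot of the singularly perturbed Gierer-Meinhardt (GM) system solves a coupled core problem that contains no small parameter. Away from the shadow limit, the known stability results for these spots rest on numerically computed spectra. It is proved here that the linearized core operator has no spectrum in the closed right half-plane apart from the three translation modes. This holds along the whole solution branch, from the shadow limit to the ground state, and it includes complex eigenvalues in every angular mode. The proof is analytic and is based on explicit pointwise bounds for the spot profile. For inhibitor diffusivity $D=\mathcal O(1)$, it follows that $N$-spot patterns have no Hopf, competition, or peanut-splitting instability on an $\mathcal O(1)$ time scale, for any reaction time $\tau=o(\varepsilon^{-2})$. For $D=\mathcal O(\varepsilon^{-1})$, the leading order stability problem is shown to have no non-radial instability.

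## 1. Introduction

This paper concerns the stability of localized spots for the GM system (cf. [2])

$$v_t=\varepsilon^2\Delta v-v+\frac{v^2}{u},\qquad \tau u_t=D\Delta u-u+\varepsilon^{-2}v^2,\tag{1.1}$$

with $\varepsilon\ll1$ and Neumann conditions on a smooth bounded domain $\Omega\subset\mathbb R^3$. Gomez, Ward and Wei [3] showed by matched asymptotics that near a spot $(v,u)\sim D(V,U)(\rho)$. Here $\rho$ is the distance to the spot center in units of $\varepsilon$, and $(V,U)$ solves the core problem

$$\Delta_\rho V-V+\frac{V^2}{U}=0,\quad \Delta_\rho U=-V^2;\qquad V\to0,\quad U\sim\mu+\frac S\rho\quad\text{as }\rho\to\infty .\tag{1.2}$$

For a symmetric $N$-spot pattern, $\mu=\kappa S$. The regime $D=\mathcal O(1)$ gives the *ground state* $\kappa=0$, while $D=D_0/\varepsilon$ gives $\kappa=4\pi ND_0/|\Omega|$. With $W\equiv V/U$, stability on an $\mathcal O(1)$ time scale is governed by the operators

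$$\mathscr M^\beta\Phi\equiv\Delta\Phi-\Phi+2W\Phi-W^2\Psi,\qquad \Psi(y)\equiv\frac1{2\pi}\int_{\mathbb R^3}\Big(\frac1{|y-y'|}+\beta\Big)V\Phi\,dy'.\tag{1.3}$$

The constant $\beta$ comes from matching and affects only radial perturbations. The linearization of (1.2) at fixed $\kappa$ is $\mathscr M^\kappa$.

The earlier rigorous theory applies when the inhibitor is nearly constant across the spot. In the shadow limit $\kappa\to\infty$ the nonlocal term in (1.3) has rank one, and stability was proved by Wei [7] (see also [6]). In 2-D, a spot is a logarithmically small perturbation of the shadow profile (cf. [8]). In 3-D with $\kappa=\mathcal O(1)$, the profile is not explicit, and the nonlocal term has infinite rank and is not symmetric. The stability result of [3, Proposition 3.1] was therefore obtained by discretizing (1.3) for the angular modes $l=0,2,3$ and observing the same behavior for larger $l$. The mode $l=1$ was treated there only through its zero eigenvalue. The results for the 3-D Schnakenberg model in [1, 5] also combine asymptotics with numerics.

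Our main result, Proposition 3.1, is that **for every $\kappa\ge0$ the spectrum of $\mathscr M^\kappa$ lies in $\{\operatorname{Re}\lambda\le-c\}\cup\{0\}$ for some $c>0$, and the zero eigenvalue is due to translations alone.** It applies to every positive solution of (1.2) with $V/U$ nonincreasing, and we show that the branch followed in [3] has this property. We are not aware of an earlier proof outside a neighborhood of the shadow limit.

In §2 we derive pointwise bounds on the core solution that are uniform in $\kappa$. In §3 we use them to locate the spectrum. For $l=0$ we follow the quadratic form approach of [7]. The comparison function comes from the dilation mode, whose use for scalar ground states is classical (cf. [9]), and it enters through a Picone identity. For $l\ge1$ we factor out the translation mode. In §4 we continue the branch to $\kappa=0$ and apply the spectral result to $N$-spot patterns. In §5 we list the questions that remain open.

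## 2. Pointwise Estimates for the Core Problem

We call a positive solution of (1.2) *monotone* if $\mu\geq0$, $S=\int_0^\infty V^2\rho^2d\rho<\infty$, and $W'\le0$. In §2 and §3, $(V,U)$ is any monotone solution and $\kappa=\mu/S$. All decimal constants are exact.

### 2.1. Logarithmic Variables and an Energy Identity

The second equation in (1.2) gives

$$(\rho U)'=\mu+\int_\rho^\infty V^2r\,dr>0.\tag{2.1}$$

Hence $W\le C\rho V\in L^2(1,\infty)$, so that $W\to0$. From $(\rho V)''=(1-W)\rho V$ we then obtain $\rho V\sim Ce^{-\rho}$, and this relation may be differentiated.

Let a dot denote $d/ds$, where $s=\log\rho$, and define

$$p=-\frac{\rho V'}V,\qquad q=-\frac{\rho U'}U,\qquad d=p-q,\qquad w=\rho^2W,\qquad z=\frac{\rho^2V^2}U .$$

Then $0<q<1$, $d\ge0$, and $p\sim\rho$ at infinity. The core problem becomes

$$\dot p=p^2-p+w-\rho^2,\quad \dot q=q^2-q+z,\quad \dot w=w(2-d),\quad \dot z=z(2-2p+q).\tag{2.2}$$

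We also use the ratios

$$\chi=\frac{\dot p}p,\quad H=\frac{w-\rho^2}p=\chi+1-p,\quad \omega=\frac wp,\quad\vartheta=\frac qp,\quad R=\frac zq,\quad T=\frac z{1-q},\quad \Gamma=\frac{wq}p .$$

These are smooth at the origin, where $\chi=2$ and $H=R=3$. By (2.2),

$$\begin{aligned}\dot\chi&=(2-\chi)(1+\chi)+2p(\chi-1)-\omega d,&\dot H&=H(2-\chi)-\omega d,\\ \dot R&=R(3-2p-R),&\dot T&=T(2-2p+T).\end{aligned}\tag{2.3}$$

An integrating factor gives the following comparison principle.

**(C)** Suppose that $\dot f+af>0$ on $(0,\rho_0]$. If $f$ is bounded and $a(0)>0$, or if $f=\mathcal O(\rho^2)$ and $a(0)>-2$, then $f>0$ on $(0,\rho_0]$.

The function $E\equiv(1-p)^2-\rho^2+\frac23w$ satisfies $\dot E=2pE-\frac23w(1-q)$. Therefore

$$V^2E=\frac23\int_s^\infty w(1-q)V^2\,ds>0,\qquad \dot p=p-1+\frac w3+E.\tag{2.4}$$

This step uses the decay of $V$ but not the monotonicity of $W$. It shows that $\dot p>0$ wherever $p\ge1$, and that $W>3/2$ at the unique point where $p=1$. By monotonicity, $W>3/2$ and so $\omega<3H$ on the whole interval $p\le1$.

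### 2.2. Bounds on the Logarithmic Derivatives

We first show that

$$\chi>2-\tfrac32p\ \ (p\le1),\qquad \dot p>\tfrac12\ \ (p\ge1),\qquad R>3-\tfrac32p .\tag{2.5}$$

For $p\le1$, the function $f=\chi-2+\frac32p$ satisfies $\dot f+(H-p)f>p/2$, by (2.3) and $\omega d<3Hp$. Thus (C) gives the first bound.

For $p\ge1$, (2.4) gives $wd<3p(\dot p+1-p)$, and so

$$\ddot p=(2p+1)\dot p+2p(1-p)-wd>(p-1)(p-\dot p).$$

Hence $\dot p$ cannot fall to $1/2$. In particular, $p$ is increasing and $\dot p>p-p^2/2$ everywhere.

Finally, $f=R-3+\frac32p$ satisfies $\dot f+(R+p/2)f=\frac32(\dot p-p+p^2/2)>0$, and (C) gives the last bound.

Next, we claim that

$$E\le1-q .\tag{2.6}$$

The ratio $\Theta=E/(1-q)$ equals one at the origin. It tends to zero at infinity by (2.4), since $(1-q)U=(\rho U)'$ decreases. It satisfies $\dot\Theta=B\Theta-\frac23w$, where $B=2p+T-q>0$.

Suppose that $\Theta$ has a maximum greater than one. At that point $w/3>B/2$, so that $\dot p>d+B/2$ by (2.4). Using $\dot q=(1-q)(T-q)$, we find

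$$0\ge\ddot\Theta/\Theta=\dot B-(2-d)B>2p^2-3pq-pT+T^2 .$$

If $q<7p/12$, the right side is at least $\frac74p^2-3pq>0$. If $q\ge7p/12$, then $p<12/7$, and (2.5) gives $R>2(1-q)$, that is, $T>2q$. The right side then exceeds $2p^2-5pq+4q^2>0$. Both cases are contradictory, which proves (2.6).

We now prove the upper bounds

$$\chi\le2+0.1\,p,\qquad T\le2.1\,p,\qquad \vartheta\le\frac7{10+2p}.\tag{2.7}$$

Suppose that $\chi\le2+\alpha p$ everywhere, for some $\alpha>0$. Then $\frac d{ds}(\rho^2V^2/p)\ge-(2+\alpha)\rho^2V^2$. Integrating to infinity and using (2.1), we get $T\le(2+\alpha)p$. Since $qR=(1-q)T$, (2.5) then yields

$$\vartheta\Big(1+\frac{1+2\alpha}6p\Big)\le\theta\equiv\frac{2+\alpha}3 .\tag{2.8}$$

It therefore suffices to prove the first bound in (2.7).

Suppose that $\alpha\equiv\sup(\chi-2)/p>0.1$. The quotient tends to zero at infinity, so the supremum is attained, possibly at the origin. At that point (2.3) gives

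$$\omega(1-\vartheta)=2-5\alpha+2\alpha(1-\alpha)p .$$

The left side is nonnegative, so $\alpha<1$. By (2.4) and (2.6) we have $\omega\ge3(1+\alpha p+\vartheta)$ there, and hence

$$0\ge\big[3(1-\theta^2)-2+5\alpha\big]+3(\theta^2-\vartheta^2)+\alpha p(1+2\alpha-3\vartheta).$$

The bracket equals $(11\alpha-1-\alpha^2)/3>0$. By (2.8), the second term is at least $\theta\vartheta p(\frac12+\alpha)$, and the third is at least $-\alpha(1-\alpha)p\vartheta/\theta$. Their sum is nonnegative because $\theta^2(\frac12+\alpha)>\frac14$. This contradiction proves (2.7).

For later use, we note that (2.7) implies $q\le\min(\frac7{12}p,\ \frac p2+\frac1{12})$ when $p\ge1$.

Finally, $f=3-0.9p-R$ satisfies $\dot f+(R+1.1p)f\ge p(1.5-1.08p)$, while $\dot R<0$ whenever $p\ge1$ and $R>1$. Thus

$$R\le3-0.9\,p\ \ (p\le1),\qquad R\le2.1\ \ (p\ge1).\tag{2.9}$$

### 2.3. Upper Bounds on the Potential

By (2.7), the logarithmic $s$-derivative of $\omega(1-q)V^2$ satisfies $2-\chi-3p+2q-T\ge-5.2p$. Integrating and using (2.4), we obtain $\omega(1-q)\le7.8E$. Consequently,

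$$\frac{\dot p}w\ge\frac13+\frac{1-q}{8p}+\frac{p-1}w .\tag{2.10}$$

At $p=1$ we have $q\le7/12$, so that $w-\rho^2=\dot p\ge\frac{37}{96}w$. This gives $W>8/5$ and $w<5.45$ at that point.

For $p\le1$, (2.7) gives $(1-\vartheta)/\chi\ge3/20$, and so $-dW/dp=W(1-\vartheta)/\chi>1/5$. Since $\omega=HW/(W-1)$ and $H\le3-0.9p$, we conclude that

$$W\ge\frac{9-p}5,\qquad\omega\le\frac{9-p}{4-p}H\le\frac{27}4\qquad(p\le1).\tag{2.11}$$

For $p\ge1$ we have $\omega\le5.45$. Indeed, at this level $\chi>\omega/3>1.8$ and $d\ge5/12$, so that $\dot\omega/\omega=2-d-\chi<0$. Inserting this bound and $q\le\frac p2+\frac1{12}$ into (2.10) shows that $\dot p/w\ge37/96$ for all $p\ge1$.

Next, $\frac d{ds}(wq)=w\mathcal N$, where $\mathcal N=q+2q^2+z-pq$. For $p\ge1$ we estimate $\mathcal N$ by using $z\le2.1q$ and $z\le2.1p(1-q)$.

* If $q\le\frac12$, then $\mathcal N\le2q^2+2.1q\le1.55$.
* If $\frac12\le q\le\frac{21}{31}$, eliminating first $p$ and then $z$ gives $\mathcal N\le3.1q+2q^2-q^2/(1-q)$. This function has value $1.68$ and slope $0.25$ at $q=0.6$, and its second derivative is at most $-12$. Hence $\mathcal N<1.683$.
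* If $q\ge\frac{21}{31}$, then $z-pq\le p(2.1-3.1q)\le\frac{12}7q(2.1-3.1q)$. Hence $\mathcal N\le4.6q-3.31q^2<1.6$.

It follows that $d(wq)/dp<4.37$, and so $wq\le3.18+4.37(p-1)$ for $p\ge1$.

Moreover, $dw/dp\le3(3-p)$ on $1\le p\le3$, and $w$ decreases for $p\ge3$. We combine (2.11) for $p\le1$, the bound on $wq$ for $p\ge1$, and $\Gamma<w/p$ for $p\ge3$ to obtain

$$w<11.5,\qquad\Gamma<4,\qquad\frac\Gamma p\le\begin{cases}4.73,&p\le1,\\3.18,&p\ge1.\end{cases}\tag{2.12}$$

### 2.4. Two Lower Bounds

The mode $l=1$ requires the further estimates

$$\chi\ge2-d\ \ (p\le\tfrac32),\qquad w\ge3p-p^2+3q .\tag{2.13}$$

For the first, let $f=\chi-2+d$. At the origin, (2.3) and (2.11) give $5f/p\to2-(\omega-5)(1-\vartheta)>0$. For $p\le3/2$, (2.7) and (2.9) give $\dot q\le2q$. At a first zero of $f$ we would therefore have

$$\dot f\ge2p+d(5-d-3p-\omega).$$

If $p\le1$, we use (2.11) with $H=3-p-d$, and then $d\le p$, to find

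$$\dot f\ge2p-\frac{d(7+5p-2p^2-5d)}{4-p}\ge\frac{p(1-2p+2p^2)}{4-p}>0 .$$

If $1\le p\le3/2$, then $\omega<3(1-d+1/p)$ by (2.4). Thus $\dot f>2d^2-(3p+3/p-2)d+2p$, which is nonnegative because $3p+3/p-2\le4\sqrt p$ on this interval. Hence $f$ has no first zero.

For the second estimate, let $f=w-3p+p^2-3q$. Then

$$\dot f=(2-d)f+p(3-p)(2-p)+(2p-3)\dot p+q(9-p^2-3R).$$

For $p\le3/2$, the last term is nonnegative by (2.9), and (2.6) gives $\dot p\le2p-p^2/3+f/3$. Thus $\dot f\ge(1-d+\frac23p)f+p^3/3$, and (C) applies.

At a zero of $f$ with $p\ge3/2$, we use $\dot p>p-1+w/3$ and $R\le2.1$ to get

$$\dot f\ge\tfrac13p^3-2p+3-q(p^2-2p+0.3).$$

The right side is affine in $q$ and is positive at both $q=0$ and $q=1$. This proves (2.13).

Combining (2.13) with (2.4) gives $\chi\ge2-1/p-p/3+q/p$, and (2.4) alone gives $\chi\ge1-1/p$. Hence

$$\chi\ge\tfrac23+\tfrac qp\ \ (1\le p\le3),\qquad\chi\ge\tfrac23\ \ (p\ge3).\tag{2.14}$$

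We collect these results as follows.

**Proposition 2.1** (Core Estimates). *Every monotone solution of (1.2) satisfies (2.5)–(2.7) and (2.9)–(2.14).*

## 3. Linear Stability

On $L^2(\mathbb R^3)$, the operator $\mathscr M^\kappa$ is a bounded and relatively compact perturbation of $\Delta-1$. Its spectrum in $\operatorname{Re}\lambda\ge-1/2$ therefore consists of finitely many eigenvalues of finite multiplicity. It commutes with rotations, so we may treat each angular degree $l$ separately.

From now on, $\Phi$ and $\Psi$ denote radial factors, $\langle f,g\rangle=\int f\bar g\rho^2d\rho$, and integrals extend over $0<\rho<\infty$ unless indicated otherwise.

### 3.1. A Dissipation Inequality for the $l=0$ Mode

We will prove that every radial $\Phi\in H^2$ satisfies

$$\operatorname{Re}\langle\mathscr M^\kappa\Phi,\Phi\rangle\le-\frac14\int W^3|\Psi|^2\rho^2d\rho .\tag{3.1}$$

By density, we may take $\Phi$ to be smooth with compact support. Write $\Phi=Va$ and $\Psi=Ub$, and set

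$$m=\rho^2UV^2,\qquad\sigma=V/U^2,\qquad J=\rho^2U^2b' .$$

The equation $\Delta_\rho\Psi=-2V\Phi$ becomes $J'=m(b-2a)$. It follows that

$$\mathcal AJ\equiv\frac J{\rho^2U^2}-\Big(\frac{J'}m\Big)'=2a' .$$

Since $\beta=\kappa$, the far fields of $\Psi$ and $U$ are proportional. Hence $J(\infty)=0$, and $J=\mathcal O(m)$ at infinity. The identity $4\operatorname{Re}\bar a(a-b)=|2a-b|^2-|b|^2$ gives

$$-4\operatorname{Re}\langle\mathscr M^\kappa\Phi,\Phi\rangle=\int W^3|\Psi|^2\rho^2d\rho+\mathcal R,\qquad\mathcal R\equiv\int\Big(\rho^2V^2|\mathcal AJ|^2-\frac\sigma m|J'|^2\Big)d\rho .$$

It remains to show that $\mathcal R\ge0$.

We compare with the dilation mode $a=p$. Let $\nu=\mu/U$, so that $0\le\nu\le1-q$ by (2.1), and define

$$b_0=2+q+\nu,\qquad J_0=\rho^2U^2b_0',\qquad K=\rho^2V^2p' .$$

From (2.2) we calculate

$$\dot b_0=z-q(1-q-\nu),\qquad\frac{J_0'}m=b_0-2p,\qquad\frac{K'}m=\frac{W(2-d)-2}U .\tag{3.2}$$

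In particular, $\mathcal AJ_0=2p'>0$. The function $J_0$ behaves like a positive multiple of $\rho^3$ at the origin, and like $\rho m$ at infinity. The maximum principle then gives $J_0>0$.

Put $J=J_0g$. Then

$$\mathcal AJ=2p'g-J_0^{-1}(J_0^2g'/m)',\qquad|\mathcal AJ|^2\ge4p'\operatorname{Re}(\bar g\mathcal AJ)-4p'^2|g|^2 .$$

We integrate by parts twice. The boundary terms vanish by the asymptotics above, and we obtain

$$\begin{aligned}\int\rho^2V^2|\mathcal AJ|^2d\rho&\ge\int\Big(\frac{4KJ_0}m|g'|^2+2J_0(\mathcal AK)|g|^2\Big)d\rho,\\ \int\frac\sigma m|J'|^2d\rho&=\int\Big(\frac{\sigma J_0^2}m|g'|^2-J_0\Big(\frac{\sigma J_0'}m\Big)'|g|^2\Big)d\rho .\end{aligned}$$

By (3.2), the difference of these two expressions gives

$$\mathcal R\ge\int\frac{\rho VJ_0}m\,(4V\dot p-\dot b_0)|g'|^2d\rho+\int\frac{WJ_0}{\rho U}\,\mathcal C\,|g|^2d\rho,\tag{3.3}$$

where

$$\mathcal C\equiv2V\dot p+\frac{4q}W+(p-2q)(2+q)-\dot q+\nu(3q-p).$$

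We now check that both coefficients in (3.3) are nonnegative. By (2.5), $\chi\ge2(1-p)$, and so $H\le\frac32\chi$ everywhere.

For $p\le1$, (2.11) then gives $\omega\le\frac83H\le4\chi$. For $p\ge1$, (2.4) gives $\omega<3\chi$. Thus $4V\dot p\ge Vw=z\ge\dot b_0$, which handles the first coefficient.

For the second, recall from (2.9) that $z\le3q$. If $p\ge3q$, then $\nu\le1-q$ gives

$$\mathcal C\ge(p-2q)(1+2q)+2q(1-q)-z\ge3q-z\ge0 .$$

If $p<3q$, we drop the term in $\nu$. The bound $H\le\frac32\chi$ is equivalent to $2V\dot p\ge\frac43z(1-1/W)$. Together with (2.5), it yields

$$\mathcal C\ge\frac z3+\frac{4(3q-z)}{3W}+2p-3q+q(p-3q)\ge p\Big[2-2\vartheta+p\vartheta\big(\tfrac12-3\vartheta\big)\Big].$$

The bracket decreases in $\vartheta$ for $\vartheta>1/3$. At the upper bound in (2.7) it equals $15(p-2)^2/(10+2p)^2\ge0$. This proves (3.1).

Since $\Psi\equiv0$ forces $\Phi\equiv0$, every radial eigenvalue of $\mathscr M^\kappa$ has $\operatorname{Re}\lambda<0$.

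### 3.2. Absence of Splitting Instabilities for $l\ge2$

For $l\ge1$ we write $\Phi=V'\xi$ and $\Psi=U'\eta$. Using the derivative of (1.2), the eigenvalue problem becomes

$$\lambda\xi=\mathcal D\xi-\frac k{\rho^2}\xi+\frac\Gamma{\rho^2}(\xi-\eta),\qquad\mathcal D\xi\equiv\frac{(\rho^2V'^2\xi')'}{\rho^2V'^2},\qquad k=l(l+1)-2 .\tag{3.4}$$

If $\operatorname{Re}\lambda\ge0$, the Green's function of $1+\lambda-\Delta$ is bounded in modulus by $e^{-\rho}/(4\pi\rho)$. Hence $\xi$ and its derivatives grow at most polynomially. At the origin $\Phi,\Psi=\mathcal O(\rho^l)$. These facts justify the integrations by parts below.

Let $l\ge2$, so that $k\ge4$. Multiplying (3.4) by $\rho^2V'^2\bar\xi$ and integrating gives

$$\operatorname{Re}\lambda\,\langle\Phi,\Phi\rangle\le-\int(4-\Gamma)|\Phi|^2d\rho-\operatorname{Re}\langle W^2\Psi,\Phi\rangle .\tag{3.5}$$

We have $\Psi=\frac2{2l+1}(\rho^{-l-1}I_-+\rho^lI_+)$, where

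$$I_-=\int_0^\rho V\Phi r^{l+2}dr,\qquad I_+=\int_\rho^\infty V\Phi r^{1-l}dr .$$

Since $W^2=\sigma V$ and $\dot\sigma=(2q-p)\sigma$, an integration by parts yields

$$\operatorname{Re}\langle W^2\Psi,\Phi\rangle=\frac1{2l+1}\int\sigma\Big[(2l+1+p-2q)\frac{|I_-|^2}{\rho^{2l+2}}+(2l+1-p+2q)\rho^{2l}|I_+|^2\Big]d\rho .$$

Only the second term can be negative, and only where $p>5$.

Let $Z=\int_{p>5}|\Phi|^2d\rho$. Since $p$ increases, $V(r)\le V(\rho)(\rho/r)^{p(\rho)}$ for $r\ge\rho$. The Cauchy-Schwarz inequality then gives $\rho^{2l}|I_+|^2\le Z\rho^3V^2/(2p+1)$ for $p>5$. Using $\sigma\rho^4V^2=wz$, we obtain

$$\operatorname{Re}\langle W^2\Psi,\Phi\rangle\ge-\frac Z{10}\int_{p>5}wz\,ds\ge-0.27\,Z .$$

The last step uses $wz\le11.5\cdot2.1$, together with $\frac d{ds}\log(wz)=4-3p+2q\le-9$ for $p>5$.

By (2.12), $4-\Gamma$ is positive everywhere and exceeds $1.7$ for $p>5$. The right side of (3.5) is therefore negative. Hence there is no eigenvalue with $l\ge2$ and $\operatorname{Re}\lambda\ge0$.

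### 3.3. The $l=1$ Mode

In this case $k=0$, and a constant $\xi$ corresponds to translation. Set $\delta=\xi-\eta$ and $\zeta=\dot\xi$, and let $\|f\|^2=\int|f|^2\rho^2V'^2d\rho$.

We multiply (3.4) by $\rho^2V'^2\mathcal D\bar\xi$ and integrate. The left side becomes $-\lambda\|\xi'\|^2$, so that $\operatorname{Re}\lambda\ge0$ implies

$$\|\mathcal D\xi\|\le\|\rho^{-2}\Gamma\delta\| .\tag{3.6}$$

A generalized eigenfunction for $\lambda=0$ would satisfy $\mathcal D\xi+\rho^{-2}\Gamma\delta=1$. It too would obey (3.6), since $\int\rho^2V'^2\mathcal D\xi\,d\rho=0$.

Let $n=V'^2/\rho$. We will contradict (3.6) by showing that, unless $\zeta\equiv0$,

$$\|\rho^{-2}\Gamma\delta\|^2=\int n\Gamma^2|\delta|^2ds\le0.45\int nw|\zeta|^2ds<\|\mathcal D\xi\|^2 .\tag{3.7}$$

**The first inequality in (3.7).** The inhibitor equation is $\ddot\eta+(2R-3)\dot\eta=-2pR\delta$. In terms of $\varphi=\dot\eta/(pR)$ it gives the system

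$$\dot\delta=\zeta-pR\varphi,\qquad\dot\varphi=(2p-\chi-R)\varphi-2\delta .$$

The function $\varphi$ is bounded at the origin. It grows at most polynomially, since $\rho^2U'^2\eta'=2\int_\rho^\infty r^2VV'U'\delta\,dr$.

Let $h=nwq$, for which $\dot h/h=2\chi+R-2-3p+2q$. We integrate the $s$-derivative of $h[2\operatorname{Re}\delta\bar\varphi+(1-p)|\varphi|^2]$ to get

$$2\operatorname{Re}\int h\zeta\bar\varphi\,ds=\int h\Big[4|\delta|^2+2(4-\chi-p-2q)\operatorname{Re}\delta\bar\varphi+\mathfrak c|\varphi|^2\Big]ds,\tag{3.8}$$

where $\mathfrak c=(1+p)R+p\chi+(p-1)(p+2q-2)$.

Take $\mathfrak a=3$ for $p\le1$ and $\mathfrak a=2$ for $p>1$. The bracket in (3.8) is at least $\mathfrak a|\delta|^2+\mathfrak b|\varphi|^2$, where

$$\mathfrak b=\mathfrak c-\frac{(4-\chi-p-2q)^2}{4-\mathfrak a}.$$

We claim that $\mathfrak b\ge3.6\,q$.

For $p\le1$, $\mathfrak b$ increases with $\chi$ on the range $\chi\le2+0.1p$. Inserting $\chi\ge2-d$ and $R\ge3-\frac32p$, we find

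$$\mathfrak b\ge(1-p)(1+\tfrac32p)+q(10+3p-9q)\ge6.7\,q .$$

For $p>1$ we rewrite $\mathfrak b$ as

$$\mathfrak b=\big[(1+p)R+\tfrac12p^2+p+2\big]-2q-\tfrac12(4-\chi-2q)^2 .$$

Let $r=\max(p-2,0)$. By (2.5) and $R>0$, the bracket is at least $6+3r+\frac12r^2$. By (2.7) and (2.14), $|4-\chi-2q|\le\frac{10}3-\frac52q+\frac r2$. Therefore

$$\mathfrak b\ge6-2q-\tfrac12\big(\tfrac{10}3-\tfrac52q\big)^2 .$$

The right side is concave in $q$, is positive at $q=0$, and equals $263/72>3.6$ at $q=1$. This proves the claim.

Since $2\operatorname{Re}\zeta\bar\varphi\le\mathfrak b|\varphi|^2+|\zeta|^2/\mathfrak b$, (3.8) now gives

$$\int h\,\mathfrak a|\delta|^2ds\le\frac1{3.6}\int nw|\zeta|^2ds .$$

By (2.12), $n\Gamma^2=h\Gamma/p\le1.62\,\mathfrak a h$. The first inequality in (3.7) follows.

**The second inequality in (3.7).** We have $\|\mathcal D\xi\|^2=\int n|\dot\zeta+(2H-3)\zeta|^2ds$ and $\dot n/n=2H-5$. For a real function $A$, completing the square and integrating by parts gives

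$$\|\mathcal D\xi\|^2\ge\int n\big[A(2H-1)-A^2-\dot A\big]|\zeta|^2ds .$$

We choose $A=\frac32(H-\frac12)$. By (2.3), the bracket then equals $0.45w+\frac32F$, where

$$F=Q(H)+w(0.7-\vartheta),\qquad Q(H)=\tfrac32H^2+(p-\tfrac72)H+\tfrac18 .$$

We must show that $F>0$. Recall that $\vartheta\le0.7$. The minimum of $Q$ is $Q_*=\frac18-\frac1{24}(7-2p)^2$, attained at $H_*=(7-2p)/6$.

*Case $p\ge3$.* For $3\le p\le4$ we have $Q_*>0$. For $p\ge4$, (2.7) shows that both $H$ and $\frac32H+p-\frac72$ are negative, so that $Q(H)>0$.

*Case $\frac32\le p\le3$.* Here $\vartheta\le7/13$, and (2.13) gives

$$F\ge Q_*+p(3-p+3\vartheta)(0.7-\vartheta).$$

The right side is concave in $p$ and in $\vartheta$ separately. It is at least $1/12$ at the four corners of $[\frac32,3]\times[0,\frac7{13}]$.

*Case $p\le\frac32$.* Now (2.13) gives $H\ge3-2p+q$, and so

$$F\ge F_0\equiv Q\big(\max(3-2p+q,H_*)\big)+(3p-p^2+3q)(0.7-q/p).$$

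The function $F_0$ is $C^1$ in $q$, with $\partial_q^2F_0\le3-6/p<0$. It therefore suffices to check the endpoints of an interval containing $q$:

| Range of $p$ | Endpoint | Lower bound for $F_0$ |
|---|---|---|
| $p\le1$ | $q=0$ | $3.3p^2-5.9p+3.125$ |
| $p\le1$ | $q=0.7p$ | $(3-1.3p)(1-0.95p)+\frac18$ |
| $1\le p\le\frac32$ | $q=0$ | $\frac18-\frac{25}{24}+1.4$ |
| $1\le p\le\frac32$ | $q=\frac p2+\frac1{12}$ | $1.675p^2-4.56p+3.24$ |

The first and last entries have negative discriminant, and the other two are positive on their ranges. This proves (3.7).

Hence $\xi$ is constant, so that $\delta\equiv0$. This forces $\lambda=0$ and excludes a generalized eigenfunction. Together, §3.1–§3.3 prove our main result.

**Proposition 3.1** (Linear Stability). *Let $(V,U)$ be any monotone solution of (1.2), and let $\kappa=\mu/S\ge0$. There is a $c>0$ such that the spectrum of $\mathscr M^\kappa$ on $L^2(\mathbb R^3)$ is contained in $\{\operatorname{Re}\lambda\le-c\}\cup\{0\}$. The eigenvalue zero has algebraic multiplicity three, with eigenfunctions $\partial_{y_1}V,\partial_{y_2}V,\partial_{y_3}V$. On radial functions, $\mathscr M^\kappa$ satisfies (3.1).*

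## 4. The Solution Branch and $N$-Spot Patterns

### 4.1. Continuation from the Shadow Limit

We first verify that Proposition 3.1 applies to the branch followed in [3]. Let $X$ be the space of continuous radial functions with finite norm $\sup e^{\rho/2}|V|$. Core solutions with $\mu=\kappa S$ are the nontrivial zeros in $X$ of

$$\mathcal F(V,\kappa)=V-(1-\Delta)^{-1}\frac{V^2}{U_\kappa[V]},\qquad U_\kappa[V]=\int_0^\infty\Big(\kappa+\frac1{\max(\rho,r)}\Big)V(r)^2r^2dr .$$

Such zeros are automatically positive. For $V\ne0$ and $\kappa\ge0$ we have $U_\kappa[V]\ge c/(1+\rho)$. Hence $\mathcal F$ is $C^1$ there, and $\mathcal F_V$ is a compact perturbation of the identity. At a monotone solution, $\mathcal F_V$ is invertible by (3.1).

To start the branch, we use the positive decreasing solution $w_c$ of $\Delta w_c-w_c+w_c^2=0$ in $\mathbb R^3$. The operator $L_0=\Delta-1+2w_c$ is invertible on radial functions (cf. [4], [8]).

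In the unknown $\kappa V$, the problem is regular at $1/\kappa=0$, with solution $w_c/\langle w_c,w_c\rangle$. The linearization there is

$$\phi\mapsto L_0\phi-2\frac{\langle\phi,w_c\rangle}{\langle w_c,w_c\rangle}w_c^2 ,$$

which is injective because $L_0w_c=w_c^2$. The implicit function theorem then gives the small-$S$ solutions of [3] for $\kappa\gg1$.

Monotonicity is preserved under small perturbations. Let $\rho_2$ be the point where $p=2$. On $[0,\rho_2]$, the ratio $\vartheta$ depends continuously on the solution. It is at most $0.7$ at a monotone solution, and it vanishes in the shadow limit. For $\rho\ge\rho_2$, (2.4) gives $p>1>q$ for every nearby solution.

It remains to prove compactness for bounded $\kappa$. At $\rho_2$, the bounds $0<E\le1$ and $2\le w<11.5$ give $1<\rho_2<3$ and $W\le3/2$. By (2.5), $\int_{p\le2}p\,ds\le8$. Thus $V$ and $W$ vary by at most a factor $e^8$ on $[0,\rho_2]$.

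By (2.4), the function $-(\rho V)'/(\rho V)=(p-1)/\rho$ is increasing. Hence $V\le CV(0)e^{-\rho/3}$, and so

$$V(0)=W(0)U(0)\le C(1+\kappa)V(0)^2 .$$

This bounds $V(0)$ from below. From above, $V(0)=3\vartheta(0)/\omega(0)<1$ by (2.7) and (2.13).

It follows that $V^2/U\le C(1+\rho)e^{-2\rho/3}$ uniformly. This gives compactness in $X$, with limits that are nonzero and monotone. The branch therefore continues to every $\kappa\ge0$.

### 4.2. The $D=\mathcal O(1)$ Regime

Fix $D>0$ and distinct points $x_1,\dots,x_N\in\Omega$, and let $(V,U)$ be a monotone ground state. We consider any family of smooth positive functions $(v,u)$ such that, as $\varepsilon\to0$,

$$D^{-1}(v,u)(x_j+\varepsilon y)\to(V,U)(|y|)\ \text{ locally uniformly},\qquad v+\frac vu\le C\sum_{j=1}^Ne^{-c|x-x_j|/\varepsilon}.\tag{4.1}$$

This is the form of the quasi-equilibria in [3]. The linearization of (1.1), with Neumann conditions, is

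$$(1+\lambda-\varepsilon^2\Delta)\phi=f\equiv\frac{2v}u\phi-\frac{v^2}{u^2}\psi,\qquad(1+\tau\lambda-D\Delta)\psi=2\varepsilon^{-2}v\phi .\tag{4.2}$$

Suppose that $\operatorname{Re}\lambda\ge0$ and $\varepsilon^2\tau\to0$, and normalize $\max|\phi|=1$. By the heat semigroup representation, the Green's function for $\psi$ is bounded in modulus by its value at $\lambda=0$, and hence by $C/|x-x'|$. It follows that

$$|\psi|\le C\sum_{j=1}^N\frac\varepsilon{\varepsilon+|x-x_j|},\qquad\|\psi\|_{L^\infty}\le C\varepsilon^{-3/2}\|\phi\|_{L^2}.$$

The second bound gives $\|f\|_{L^2}\le C\|\phi\|_{L^2}$. Testing (4.2) with $\bar\phi$ then shows that $\lambda$ is bounded.

At a maximum point of $|\phi|$ we have $|f|\ge1$. By (4.1), this point lies within $\mathcal O(\varepsilon)$ of some $x_j$. We rescale about $x_j$ and pass to a subsequence, so that $\lambda\to\lambda_0$ and $(\phi,\psi)\to(\Phi,\Psi)$ locally, with $\Phi\ne0$ bounded.

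The limit satisfies $\Delta\Psi=-2V\Phi$ and $|\Psi|\le C/(1+|y|)$. Thus $\mathscr M^0\Phi=\lambda_0\Phi$, and $\Phi$ decays exponentially. Proposition 3.1 now gives $\lambda_0=0$.

### 4.3. The $D=D_0/\varepsilon$ Regime

Here we take as given the leading order eigenvalue problem that was derived formally in [3, §3.1]. For a symmetric pattern it reads $\mathscr M^\beta\Phi=\lambda\Phi$, with $\beta=\kappa/(1+\tau\lambda)$ for the synchronous mode and $\beta=0$ for the competition modes. The modes $l\ge1$ do not depend on $\beta$, so Proposition 3.1 covers them for each spot of a symmetric or asymmetric pattern.

For $l=0$, a number $\lambda$ with $\operatorname{Re}\lambda\ge0$ is an eigenvalue only if

$$2(\kappa-\beta)\big\langle(\lambda-\mathscr M^\kappa)^{-1}W^2,V\big\rangle=1 .$$

By Proposition 3.1, the inner product is bounded by $C/(1+|\lambda|)$, locally uniformly in $\kappa\ge0$. For both types of mode $|\kappa-\beta|\le\kappa$, and for the synchronous mode also $|\kappa-\beta|\le\kappa\tau|\lambda|$. The equation therefore has no root if $\kappa$ is small. For the synchronous mode it also has no root if $\tau$ is small.

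The conclusions of this section are as follows.

**Proposition 4.1** ($N$-Spot Patterns).

1. *The small-$S$ solutions of (1.2) extend to a continuous branch of monotone solutions for all $\kappa\in[0,\infty)$. Proposition 3.1 applies at every point of this branch, including the ground state.*
2. *Let $D$ be fixed, let $0\le\tau=o(\varepsilon^{-2})$, and assume (4.1). For each $\lambda_1>0$ and all sufficiently small $\varepsilon$, problem (4.2) has no eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\lambda_1$.*
3. *For $D=D_0/\varepsilon$, the leading order problem of [3] has no unstable eigenvalue with $l\ge1$ anywhere on the branch. For each $\kappa>0$, the synchronous mode is stable when $\tau$ is small enough. There is a $\kappa_0>0$ such that, for $\kappa<\kappa_0$, the synchronous and competition modes are stable for all $\tau\ge0$.*

## 5. Discussion

We have proved that the spots of the 3-D GM model are spectrally stable as solutions of the core problem, from the shadow limit to the ground state. This replaces the computed spectra in [3] by a proof, both for the $D=\mathcal O(1)$ stability result and for the absence of peanut-splitting in either regime. It also excludes unstable eigenvalues in the mode $l=1$, and for $D=\mathcal O(1)$ it allows any $\tau=o(\varepsilon^{-2})$.

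Several questions are not settled here. We have not proved the concavity of $\mu(S)$ that is conjectured in [3]. Nor have we shown that the competition threshold lies exactly at the maximum of $\mu$, or located the Hopf threshold for $D=\mathcal O(\varepsilon^{-1})$. In addition, Proposition 4.1 does not determine the sign of the eigenvalues that tend to zero with $\varepsilon$. These govern the slow motion of the spots and depend on their locations. The algebraic simplicity of the translation eigenvalue, proved in §3.3, supplies the one-dimensional adjoint kernel in each direction that the derivation of this motion in [3] assumes. Finally, our estimates use the classical GM exponents, and it would be interesting to find the exponent sets for which the mode $l=2$ becomes unstable.
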